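\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\runs}{\operatorname{runs}}
\newcommand{\rt}{\mathrm{root}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Instance-Optimal Costs for \\Stochastic Online Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In stochastic online metric TSP, $n$ independent points from a known
distribution arrive one by one, and each must be written at once into
an empty cell of an array of length $n$. The cost is the sum of the
distances between neighboring cells. We determine the optimal expected
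cost, up to an absolute constant, for every metric space, every
distribution, and every $n$. It is the expected cost of joining each
point to its nearest predecessor. Earlier bounds concern the uniform
distribution on a cube or the worst case over all inputs. Our formula
gives constant competitive ratios for all distributions on ultrametrics
and snowflaked metrics, and for regular distributions of every
dimension other than one. The proof adapts the method of Fan and
Kang~\cite{FK} for online metric matching. We view the cost as an
integral over a sampling probability and group nearby sites at every
sampling rate, which yields a balanced tree. We then give an online
algorithm under which the points below any node of such a tree occupy
a constant expected number of intervals of the array.
\end{abstract}

\section{Introduction}

Online metric TSP asks for a short tour whose time slots are fixed as
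the points appear. We are given a metric space $(X,d)$ and an array of
$n\geq2$ empty cells. Points $x_1,\ldots,x_n$ are revealed in turn, and
each is placed in an empty cell before the next one is seen. Points are
never moved. The cost $\ALG$ is the sum of the distances between the
points in the $n-1$ pairs of adjacent cells. The case $X=[0,1]$ is
called \emph{online sorting}.

In the stochastic model, the points are independent samples from a
distribution $\mu$ that the algorithm knows. We assume that $X$ is
complete and separable and that $\E[d(x_1,x_2)]<\infty$. Let $V_n(\mu)$
be the infimum of $\E[\ALG]$ over randomized online algorithms, and let
$\OPT$ be the length of a shortest Hamiltonian path on the realized
points. We call an algorithm $\alpha$-competitive for $\mu$ if
$\E[\ALG]\leq\alpha\,\E[\OPT]$.

\subsection{Previous Work}

For adversarial arrivals, Aamand et al.~\cite{AABK} introduced online
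sorting and proved that its deterministic competitive ratio is
$\Theta(\sqrt n)$. Abrahamsen et al.~\cite{ABBKK} extended the lower
bound to randomized algorithms and introduced online TSP. They also
gave an $O(\log n)$ bound for the uniform metric. Bertram~\cite{Ber}
obtained a ratio of $O(\sqrt n)$ in every metric space. Azar et
al.~\cite{APV} studied arrays with more than $n$ cells.

For uniform points in $[0,1]$, Abrahamsen et al.~\cite{ABBKK} achieved
cost $\widetilde O(n^{1/4})$. Hu~\cite{Hu} reduced the expected cost to
$\log n\cdot2^{O(\log^*n)}$ and proved that $\Omega(\log n)$ is
necessary. Independently, Kalavas et al.~\cite{KPT} obtained a ratio of
$O(\log^2n)$ with high probability for uniform points in a cube of any
dimension. Hermansen~\cite{Her} continued the study of uniform points
in the cube. These results are tied to one distribution in each
dimension.

Recently, Platanos and Tolias~\cite{PT} considered an adversarial
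multiset revealed in random order, first on the line and in the cube
and then in general metric spaces. They also report a tight $O(\log n)$
bound of Fan and Kang for the line. Algorithms for this model apply to
every distribution without knowing it. However, a ratio that holds for
all inputs must be $\Omega(\log n)$ by Hu's bound, so it cannot tell
which distributions are easy. To our knowledge, it has remained open to
determine the optimal cost for a general distribution, even on the
line, and to decide when a constant ratio is possible.

Our approach comes from online metric matching, where Fan and
Kang~\cite{FK} proved a constant ratio for i.i.d.\ requests in every
metric space. Their theorem does not apply directly. One could attach
a fixed location to each cell and match the points to these locations,
but for uniform points in $[0,1]$ even the offline matching costs
$\Theta(\sqrt n)$.

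\subsection{Our Results}

We answer both questions for every known distribution. For independent
samples from $\mu$, put
\[
    a_k=\E\!\left[\min_{1\leq i\leq k}d(x_{k+1},x_i)\right],
    \qquad A_n(\mu)=\sum_{k=1}^{n-1}a_k.
\]
Thus $A_n(\mu)$ is the expected length of the tree that joins every
point to its nearest predecessor, as in the greedy algorithm for online
Steiner tree~\cite{IW}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every metric space,
every distribution $\mu$, and every $n\geq2$,
\[
    \frac{1}{80}\,A_n(\mu)\leq V_n(\mu)\leq C\,A_n(\mu).
\]
\end{theorem}

The best competitive ratio for $\mu$ is therefore
$\Theta(A_n(\mu)/\E[\OPT])$. When $\mu$ is uniform on a given list of
sites, our algorithm runs in time polynomial in $n$ and the length of
the list. Comparing $A_n(\mu)$ with $\E[\OPT]$ gives the following
bounds.

\begin{corollary}\label{cor:ratios}
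The best competitive ratio for $\mu$ is
\begin{enumerate}
\item[(i)] $O(\log n)$ in every metric space;
\item[(ii)] $O(1)$ in every ultrametric space;
\item[(iii)] $O(1/(1-\gamma))$ if $d=d_0^{\gamma}$ for a metric $d_0$
and $0<\gamma<1$.
\end{enumerate}
The constants above are absolute. Suppose further that
$a_k=\Theta(k^{-1/s})$ for some $s>0$. Then the ratio stays bounded as
$n\to\infty$ if $s\neq1$, and $V_n(\mu)=\Theta(\log n)$ if $s=1$. This
hypothesis holds for Ahlfors $s$-regular distributions, and for all
compactly supported distributions on $\mathbb R^s$ that are not
singular with respect to Lebesgue measure.
\end{corollary}

We make no claim of priority for part~(i) or for the uniform
distribution on a cube, which belong to the settings
of~\cite{Hu,Her,PT}. Our bounds hold in expectation and use knowledge
of $\mu$. We do not know whether cost $O(A_n(\mu))$ is possible without
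that knowledge.

The upper bound reduces to a problem with no distances. A
\emph{$\beta$-balanced tree} is a finite rooted tree in which every
internal node has two children, together with a probability
distribution on its leaves, such that each child has at least a $\beta$
fraction of the mass of its parent. We identify a node with the set of
leaves below it. In an array filled with leaves, a \emph{run} of a node
$u$ is a maximal interval of cells holding leaves of $u$. Let
$\runs(u)$ be the number of runs of $u$. The core of the paper is the
next statement.

\begin{theorem}\label{thm:runs}
For every $0<\beta\leq1/2$ there is a constant $C_\beta$ with the
following property. For every $\beta$-balanced tree and every $n$, a
randomized online algorithm places $n$ independent random leaves in $n$
cells so that $\E[\runs(u)]\leq C_\beta$ for every node $u$.
\end{theorem}

For example, $n$ uniform points in $[0,1]$ can be placed so that every
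dyadic interval occupies $O(1)$ runs in expectation.

\subsection{Technical Overview}

The main obstacle is that the array has no spare cells. A group of
points of expected size $m$ has actual size $m\pm\Theta(\sqrt m)$, so
its share of the array has to be corrected repeatedly. Each correction
can split the group and pay for another trip to it. Correcting in
$\log n$ phases could cost $\log n$ trips per group, whereas we can
afford only a constant number.

\paragraph{From the array to a sampling integral.}
Keep each of the $n$ points independently with probability $t$. Let
$H(t)$ be the expected sum, over the kept points, of the distance to
the nearest other kept point. The sum is zero if fewer than two points
are kept. If $k\geq2$ points are kept, its mean is $ka_{k-1}$. Since
$\binom nk\int_0^1t^{k-1}(1-t)^{n-k}\,dt=1/k$, we have
\[
    A_n(\mu)=\int_0^1H(t)\,\frac{dt}{t}.
\]
This is the identity of~\cite[Section~2.1]{FK}, with nearest neighbor
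distances in place of transport costs. It suggests that each sampling
rate should be paid for once, and only for its local distances.

\paragraph{Grouping nearby sites.}
Fan and Kang group sites by the radius of a ball of prescribed mass, so
that each group has a bounded expected count at a given sampling rate.
They then derive a recurrence between different rates and absorb its
error terms. We use both steps. We form groups at a geometric sequence
of rates and require them to be nested. Nesting adds an error from the
adjacent rate, which enters with coefficient $7/20$ and can be
absorbed. The result is a balanced tree of total length $O(A_n(\mu))$.
Theorem~\ref{thm:runs} says that the array crosses each edge of this
tree $O(1)$ times in expectation.

\paragraph{Keeping each group together.}
We work in phases and reserve new cells for each small group according
to its recent use, as in the adaptive allocation of Hu~\cite{Hu} and
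the phases of Kalavas et al.~\cite{KPT}. The new ingredient is the
position of the reserved cells. Every node owns a fixed interval of the
array, and two siblings share a buffer that they fill from opposite
ends. The buffer absorbs fluctuations of order $m^{2/3}$. We arrange
that it serves only the leftmost part of each sibling. Successive
corrections then extend existing runs, except in a small part of the
tree. Ordering siblings at random makes this part unlikely to contain
any given node.

\paragraph{Controlling large counts.}
As in~\cite{FK}, atypical counts are handled separately. If a count
deviates too much, we merge the affected groups for the rest of the
process. This costs $O(m)$ runs and has probability
$\exp(-\Omega(m^{1/3}))$, so its contributions sum to a constant over
all phases.

\paragraph{The lower bound.}
Suppose that $k$ points remain and a ball has mass at most $1/(2k)$. If
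a point near its center has an empty neighboring cell, that cell will
probably be filled from far away. If there is no such point, a new
arrival near the center will probably have only distant neighbors.
Summing over times and radii gives $\Omega(A_n(\mu))$.

\paragraph{Roadmap.}
Section~\ref{sec:runs} gives the algorithm for balanced trees and
proves Theorem~\ref{thm:runs}. Section~\ref{sec:metric} builds the
tree, establishes the lower bound, and deduces
Theorem~\ref{thm:main}. Appendix~\ref{sec:ratios} contains the proof of
Corollary~\ref{cor:ratios}.

\section{Constant fragmentation on balanced trees}\label{sec:runs}

This section proves Theorem~\ref{thm:runs}. We write $\mu_v$ for the
mass of a node $v$, so a child of $v$ has mass between $\beta\mu_v$ and
$(1-\beta)\mu_v$. Implicit constants depend only on $\beta$. Fix
$Q\geq48$ so large that
\begin{equation}\label{eq:Q}
    \beta m/40\geq2m^{2/3}+2\qquad\text{for all }m\geq Q.
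\end{equation}
We may assume $n\geq Q$, since no node has more than $n$ runs.

At the start, the algorithm orders the two children of each internal
node $v$ uniformly and independently at random. Call them the left
child $v^-$ and the right child $v^+$. Listing the leaves from left to
right identifies each node $v$ with an interval
$[\alpha_v,\alpha_v+\mu_v)$ in $[0,1)$.

\subsection{Phases and blocks}\label{sec:phases}

Phase $p$ begins with $k_p$ points still to come and contains $s_p$
arrivals. At its beginning, the algorithm tops up its stock of reserved
empty cells to $I_p$. Put $k_0=n$. As long as $k_p\geq Q$, set
\[
    s_p=\lfloor k_p/4\rfloor,\qquad I_p=\lfloor k_p/2\rfloor,
    \qquad k_{p+1}=k_p-s_p.
\]
The last phase is the first $P$ with $k_P<Q$, and we set
$s_P=I_P=k_P$. The number of cells newly reserved in phase $p$ is
$B_0=I_0$ for $p=0$, and $B_p=I_p-I_{p-1}+s_{p-1}$ for $p\geq1$. These
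numbers sum to $n$ and satisfy $0\leq B_p\leq k_p$. For $p<P$, we have
\begin{equation}\label{eq:schedule}
    \tfrac34k_p\leq k_{p+1}\leq\tfrac45k_p,
    \qquad B_p\geq k_p/6-2\geq k_p/8.
\end{equation}

For a node $v$, let $N_p(v)$ count the arrivals in $v$ during phase
$p$, and define
\[
    m_p(v)=k_p\mu_v,\qquad
    \Delta_p(v)=2m_p(v)^{2/3},\qquad
    T_p(v)=\lfloor I_p(\alpha_v+\mu_v)\rfloor-\lfloor I_p\alpha_v\rfloor.
\]
The integer $T_p(v)$ is the target stock of $v$. It is the sum of the
targets of the children of $v$, and $|T_p(v)-I_p\mu_v|<1$.

\paragraph{Closing nodes.}
Initially, internal nodes are \emph{open} and leaves are
\emph{closed}. Closing a node is permanent and also closes its
descendants. An open node $v$ is closed in three situations.
\begin{enumerate}
\item[(R1)] At the beginning of phase $p$, if $m_p(v)<Q$.
\item[(R2)] During phase $p$, as soon as some child $c$ has received
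more than $s_p\mu_c+m_p(v)^{2/3}$ arrivals of this phase. The rule is
applied before the current point is placed.
\item[(R3)] At the end of phase $p$, if some child $c$ has
$N_p(c)<s_p\mu_c-m_p(v)^{2/3}$.
\end{enumerate}
A node is \emph{live} if it is the root or its parent is open. A
\emph{block} is a live closed node. The blocks partition the leaves,
and this partition only becomes coarser. No block strictly contains a
live node. In phase $P$, the root is the only block.

\paragraph{Reserving cells.}
With the convention $T_{-1}=N_{-1}=0$, define the \emph{demand}
\[
    D_p(v)=T_p(v)-T_{p-1}(v)+N_{p-1}(v).
\]
It is additive over children, and $D_p(\rt)=B_p$. Immediately after
applying (R1), the algorithm reserves $D_p(c)$ new cells for every
block $c$ and gives them the \emph{label} $c$. We call this step
\emph{batch $p$}. An arriving point goes to any empty reserved cell
whose label is contained in the current block of that point. The next
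lemma holds whichever cells are reserved.

\begin{lemma}\label{lem:stock}
If $v$ is open at batch $p$ and $c$ is a child of $v$, then
\begin{equation}\label{eq:demand}
    |D_p(c)-B_p\mu_c|\leq\Delta_p(v),
    \qquad D_p(c)\geq m_p(c)/10>0.
\end{equation}
After batch $p$, every live node $u$ contains the labels of exactly
$T_p(u)$ empty cells. Every arriving point finds a cell.
\end{lemma}

\begin{proof}
Write $m=m_p(v)$. By (R1), we have $m\geq Q$, and hence $p<P$. If
$p\geq1$, then $v$ survived (R2) and (R3) in phase $p-1$. Therefore
\[
    |D_p(c)-B_p\mu_c|\leq2+m_{p-1}(v)^{2/3}
    \leq2+(4m/3)^{2/3}\leq\Delta_p(v).
\]
For $p=0$, the left side is less than one. By \eqref{eq:Q}, we have
$\Delta_p(v)\leq m_p(c)/40$. Together with \eqref{eq:schedule}, this
gives
\begin{equation}\label{eq:margin}
    B_p\mu_c-\Delta_p(v)\geq m_p(c)/10,
\end{equation}
and \eqref{eq:demand} follows. In particular, all blocks have
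nonnegative demand.

We prove the other claims by induction on time. While $u$ is live, each
block lies inside $u$ or is disjoint from it. A point therefore uses a
cell labeled inside $u$ exactly when the point lies in $u$. So if $u$
is live at batch $p\geq1$, its stock just before the batch is
$T_{p-1}(u)-N_{p-1}(u)$, and the batch raises it to $T_p(u)$.

Now consider an arrival in phase $p$, and let $c$ be its block after
(R2). If $c$ is the root, a cell is available because $s_p\leq I_p$.
Otherwise the parent $v$ of $c$ is open. With $m=m_p(v)$, at most
$s_p\mu_c+m^{2/3}$ points of this phase have arrived in $c$, counting
the current one. This is at most $T_p(c)$, because
$T_p(c)-s_p\mu_c\geq(k_p/4-1)\mu_c-1\geq\beta m/4-2\geq m^{2/3}$.
\end{proof}

\subsection{The layout of the array}\label{sec:layout}

Before any point arrives, we fix a \emph{quota} $R_p(v)$ for every node
and phase. It will be the number of cells that batch $p$ takes from the
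part of the array owned by $v$, as long as $v$ is live. Put
$R_p(\rt)=B_p$. If $v$ is internal and $m_p(v)<Q$, both children have
quota zero. For any other internal node, let
\[
    \underline D=\lceil B_p\mu_{v^+}-\Delta_p(v)\rceil,\qquad
    \overline D=\lfloor B_p\mu_{v^+}+\Delta_p(v)\rfloor,
\]
and define
\[
    R_p(v^+)=\min\{R_p(v),\underline D\},\qquad
    R_p(v^-)=\max\{0,R_p(v)-\overline D\}.
\]
By \eqref{eq:margin} and $\Delta_p(v)\geq1$, we have
$0\leq\underline D\leq B_p\mu_{v^+}\leq\overline D$. Hence the integer
$g_p(v)=R_p(v)-R_p(v^-)-R_p(v^+)$ is nonnegative. Induction from the
root also gives
\begin{equation}\label{eq:quota}
    0\leq R_p(v)\leq B_p\mu_v\leq m_p(v).
\end{equation}

Each node $v$ owns an interval of $\sum_pR_p(v)$ cells, called its
\emph{region}. The region of the root is the whole array. The region of
an internal node $v$ consists of the region of $v^-$, followed by a
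\emph{buffer} of $\sum_pg_p(v)$ cells, followed by the region of $v^+$.

\paragraph{Executing a batch.}
Create $D_p(c)$ \emph{tokens} for each block $c$, and list all tokens
according to the left to right order of the blocks. Each token will
reserve one cell. A live node $v$ has $D_p(v)$ consecutive tokens. We
say that $v$ \emph{keeps} the last $R_p(v)$ of them. The remaining
tokens form an initial segment, called the \emph{spill} of $v$.

This is well defined, and every token kept by a live child is also kept
by its parent. Indeed, the root keeps all tokens. Suppose that $v$ is
open and $R_p(v)\leq D_p(v)$. By \eqref{eq:demand}, we have
$\underline D\leq D_p(v^+)\leq\overline D$, and so
\[
    R_p(v^+)\leq\min\{R_p(v),D_p(v^+)\},\qquad
    R_p(v^-)\leq\max\{0,R_p(v)-D_p(v^+)\}\leq D_p(v^-).
\]
The minimum and the maximum here are the numbers of tokens of $v^+$ and
$v^-$ that $v$ keeps. This proves both claims by induction.

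An open node $v$ thus keeps exactly $g_p(v)$ tokens that neither child
keeps. Those belonging to $v^-$ take, in list order, the next
unreserved cells from the left end of the buffer of $v$. Those
belonging to $v^+$ do the same from the right end. The tokens kept by a
block take arbitrary unreserved cells in the region of that block.

A node that is live at batch $p$ was live at every earlier batch $p'$,
which took exactly $R_{p'}(v)$ cells from its region. Similarly, batch
$p'$ took exactly $g_{p'}(v)$ cells from the buffer of a node that is
still open. Hence the required cells always exist. This completes the
description of the algorithm.

\paragraph{Spills that split a node.}
Fix a node $u$ other than the root, and let
$v_0=\rt,v_1,\ldots,v_h=u$ be the path to it. For $1\leq i\leq h$, call
$(p,i)$ \emph{mixed} if $u$ is live at batch $p$ and the spill of $v_i$
in that batch contains both a token of $u$ and a token not of $u$.

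\begin{lemma}\label{lem:mixed}
The expected number of mixed pairs is $O(1)$.
\end{lemma}

\begin{proof}
Fix a batch $p$ at which $u$ is live, and omit the subscript $p$. For a
live node $v$, let $\sigma(v)$ be the number of tokens that precede
those of $v$, and put $y(v)=\sigma(v)+D(v)-R(v)$. The spill of $v$
occupies the positions in $(\sigma(v),y(v)]$, and $y(\rt)=0$. If $v$ is
open, then $\overline D-\underline D\leq2\Delta(v)$, and the definition
of the quotas gives
\begin{align*}
    y(v^+)&=\max\{y(v),\ \sigma(v^+)+D(v^+)-\underline D\}
        \leq\max\{y(v),\ \sigma(v^+)+2\Delta(v)\},\\
    y(v^-)&\leq y(v)+\overline D-D(v^+)\leq y(v)+2\Delta(v).
\end{align*}
By induction on $i\geq1$, there is an index $1\leq j\leq i$ such that
\begin{equation}\label{eq:spill}
    y(v_i)-\sigma(v_j)\leq2\sum_{e=j-1}^{i-1}\Delta(v_e)
    \leq K\,m(v_j)^{2/3}.
\end{equation}
Here $K$ depends only on $\beta$, because the masses decrease
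geometrically along the path and $m(v_{j-1})\leq m(v_j)/\beta$.

Suppose that $(p,i)$ is mixed, so $j\leq i<h$. Put
$W=10K\,m(v_j)^{2/3}/\beta$. We claim that
\begin{equation}\label{eq:event}
    m(u)\leq W,\quad\text{and}\quad
    v_{e+1}=v_e^-\ \text{ whenever }j\leq e<h\text{ and }m(v_e)>W.
\end{equation}
By \eqref{eq:spill}, some token of $u$ is among the first
$K\,m(v_j)^{2/3}$ tokens of $v_j$. If the path turns right at a node
$v_e$ with $e\geq j$, then all tokens of $v_e^-$ precede that token. By
\eqref{eq:demand}, there are at least $\beta m(v_e)/10$ of them, so
$m(u)\leq m(v_e)\leq W$. If the path never turns right at such a node,
then the tokens of $u$ come first in $v_i$. The spill of $v_i$ contains
some other token, so it contains all tokens of $u$. There are at least
$m(u)/10$ of them, and again $m(u)\leq W$. This proves
\eqref{eq:event}.

For fixed $p$ and $j$, condition \eqref{eq:event} depends only on the
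random ordering of children. Suppose that $m(u)\leq W$, and let $L$ be
the number of indices $e\geq j$ with $m(v_e)>W$. Then
$\beta^Lm(v_j)\leq m(v_{j+L})\leq W$. The probability of
\eqref{eq:event} is therefore
\[
    2^{-L}\leq\bigl(W/m(v_j)\bigr)^{1/\log_2(1/\beta)}
    =O\bigl(m(v_j)^{-\delta}\bigr),
    \qquad\delta=\frac1{3\log_2(1/\beta)}.
\]
Each $j$ accounts for at most $h-j$ values of $i$, and
$m_p(v_j)\geq(1-\beta)^{-(h-j)}m_p(u)$. Moreover, $u$ can be live at
batch $p$ only if $m_p(u)\geq\beta Q\geq1$. The expected number of
mixed pairs is thus at most a constant times
\[
    \sum_{p:\,m_p(u)\geq1}m_p(u)^{-\delta}
    \sum_{l\geq1}l\,(1-\beta)^{\delta l}.
\]
Both sums are bounded, the first by \eqref{eq:schedule}.
\end{proof}

\subsection{The number of runs}\label{sec:count}

We keep the notation $u,v_0,\ldots,v_h$. If $u$ is not live at batch
$0$, then $n\mu_u<Q$, and so $\E[\runs(u)]<Q$. Assume from now on that
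$u$ is live at batch $0$. Let $p^*<P$ be the last batch at which it is
live, and put $m^*=m_{p^*}(u)$. This quantity controls the damage done
when the algorithm stops distinguishing $u$ from its sibling.

\begin{lemma}\label{lem:closing}
We have $\E[m^*]=O(1)$.
\end{lemma}

\begin{proof}
Suppose that $u$ ceases to be live because of (R1). Then
$m_{p^*+1}(u)<Q$, and hence $m^*\leq4Q/3$. Otherwise, (R2) or (R3)
closes a node $v_j$ with $j<h$ in phase $p=p^*$. Write
$m=m_p(v_j)\geq Q$. For some child $c$ of $v_j$, the binomial variable
$N_p(c)$ then differs from its mean by more than $m^{2/3}$. Its
variance is at most $m$. By Bernstein's inequality and a union bound
over the two children, this has probability at most $4e^{-m^{1/3}/3}$.
Since $m_p(u)\leq(1-\beta)^{h-j}m_p(v_j)$, we obtain
\[
    \E[m^*]\leq\frac{4Q}3+4\sum_{j<h}(1-\beta)^{h-j}
    \sum_{p:\,m_p(v_j)\geq Q}m_p(v_j)\,e^{-m_p(v_j)^{1/3}/3}.
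\]
For each $j$, the numbers $m_p(v_j)$ decrease geometrically in $p$, so
the inner sum is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
The root has one run, so let $u$ be as above. Let $\mathcal L$ be the
set of cells whose labels are contained in $u$. These labels are all
assigned in batches $0,\ldots,p^*$. We first count the maximal
intervals of $\mathcal L$. Each cell of $\mathcal L$ lies in the region
of $u$ or in the buffer of one of $v_0,\ldots,v_{h-1}$.

Every cell of the region of $u$ that is reserved by batch $p^*$ belongs
to $\mathcal L$. By \eqref{eq:quota} and \eqref{eq:schedule}, the
region has at most $\sum_{p>p^*}m_p(u)\leq4m^*$ other cells. It
therefore contains at most $1+4m^*$ intervals of $\mathcal L$.

Next fix $1\leq i\leq h$, and consider the end of the buffer of
$v_{i-1}$ that serves $v_i$. Each batch $p\leq p^*$ extends this end by
a segment of consecutive tokens from the spill of $v_i$. Within a
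segment, the tokens of $u$ are consecutive. There are two cases.
\begin{itemize}
\item The path from $v_i$ to $u$ turns right somewhere. By
\eqref{eq:demand}, the first token of $v_i$ is not a token of $u$. A
segment can then contain a token of $u$ only if $(p,i)$ is mixed. Each
such segment adds at most one interval.
\item The path from $v_i$ to $u$ only turns left, or $i=h$. Now the
first token of $v_i$ is a token of $u$, so a segment can contain a
token not of $u$ only if $(p,i)$ is mixed. Every interval except the
last is ended by such a token, and each segment ends at most one
interval.
\end{itemize}
The second case has probability $2^{-(h-i)}$. Summing over $i$, the
expected number of intervals in the buffers is at most two plus the
expected number of mixed pairs. By Lemmas~\ref{lem:mixed}
and~\ref{lem:closing}, the set $\mathcal L$ has $O(1)$ maximal
intervals in expectation.

Finally, let $\mathcal F$ be the set of cells that hold points of $u$
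at the end. A point placed while $u$ is live lies in $u$ exactly when
its cell lies in $\mathcal L$. So a cell of
$\mathcal L\setminus\mathcal F$ was still empty just after batch $p^*$.
By Lemma~\ref{lem:stock}, there are at most $T_{p^*}(u)\leq m^*+1$ such
cells. Let $\tau$ be the number of points revealed when $u$ ceases to
be live. A cell of $\mathcal F\setminus\mathcal L$ holds a point
$x_t\in u$ with $t\geq\tau$. Since $\tau$ is a stopping time and
$n-\tau\leq k_{p^*}$,
\[
    \E[|\mathcal F\setminus\mathcal L|]\leq1+\mu_u\E[n-\tau]
    \leq1+\E[m^*].
\]
Adding or removing a cell changes the number of maximal intervals by at
most one. Lemma~\ref{lem:closing} now gives $\E[\runs(u)]=O(1)$.
\end{proof}

\section{Arbitrary distributions}\label{sec:metric}

We now prove Theorem~\ref{thm:main}. Until the last step, $\mu$ is the
uniform distribution on a list of $N$ \emph{sites}, several of which
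may share a location. The algorithm identifies an arriving point with a
uniformly random site at its location, so the arrivals are independent
uniform sites. Repeating the list allows us to take $N$ as large as
needed.

\subsection{The cost of a random sample}\label{sec:radii}

Let $B(x,\rho)$ denote the closed ball of radius $\rho$ about $x$. For
a finitely supported distribution $\nu$ and $0<\theta<1$, define
\[
    r_\nu(x,\theta)=\min\{\rho\geq0:\nu(B(x,\rho))>\theta\},
    \qquad
    \ell_\nu(\theta)=\E_{x\sim\nu}[r_\nu(x,\theta)].
\]
These are the neighbor radii of~\cite[Section~2.2]{FK}, indexed by
mass. We drop the subscript when $\nu=\mu$, and we put
\[
    \Phi=\sum_{k=1}^n\ell\!\left(\frac1{2k}\right).
\]
Two balls of mass greater than $1/2$ intersect. Hence
$d(x,x')\leq r(x,1/2)+r(x',1/2)$, which gives
\begin{equation}\label{eq:diam}
    a_1\leq2\ell(1/2)\leq2\Phi.
\end{equation}

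\begin{lemma}\label{lem:radii}
We have $A_n(\mu)/8\leq\Phi\leq4A_n(\mu)$.
\end{lemma}

\begin{proof}
The sites at distance less than $r(x,1/(2k))$ from $x$ have mass at
most $1/(2k)$. So $k$ samples miss all of them with probability at
least $1/2$, and $\ell(1/(2k))\leq2a_k$. Since
$a_n\leq a_1\leq A_n(\mu)$, the upper bound follows.

For the lower bound, write $w=\mu(B(x,\rho))$. Then
\[
    A_n(\mu)=\E_{x\sim\mu}\int_0^\infty\sum_{k=1}^{n-1}(1-w)^k\,d\rho.
\]
If $w\leq1/2$, the sum is at most
$\min\{n,1/w\}\leq4\,|\{1\leq k\leq n:w\leq1/(2k)\}|$. The condition
$w\leq1/(2k)$ means that $\rho<r(x,1/(2k))$, so this range contributes
at most $4\Phi$. If $w>1/2$, the sum is at most $2(1-w)$. By
\eqref{eq:diam}, this range contributes at most $2a_1\leq4\Phi$.
\end{proof}

\subsection{Grouping nearby sites}\label{sec:groups}

The first lemma is a weighted form of the grouping step
in~\cite[Lemma~2.2]{FK}. The selection rule is familiar from facility
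location~\cite{STA}.

\begin{lemma}\label{lem:cluster}
Let $\nu$ be a distribution on finitely many items located in $X$, and
let $0<\theta<1$. The items can be partitioned into clusters of mass
greater than $\theta$, each with a center, so that every item $i$ is
within distance $2r_\nu(i,\theta)$ of the center of its cluster.
\end{lemma}

\begin{proof}
Write $r_i=r_\nu(i,\theta)$. Scan the items by increasing $r_i$, and
make $i$ a center unless an earlier center lies in $B(i,2r_i)$. Then
send every item to a nearest center. The distance bound is immediate.
Distinct centers $c,c'$ satisfy $d(c,c')>2\max\{r_c,r_{c'}\}$. Hence
every item in $B(c,r_c)$ is strictly closer to $c$ than to any other
center, and these items have mass greater than $\theta$.
\end{proof}

To nest the groups, we must cluster points that have already been
moved. The next lemma bounds the effect of this on the radii.

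\begin{lemma}\label{lem:moved}
Let $z$ map the sites to $X$, let $\nu$ be the law of $z(x)$ for
$x\sim\mu$, and put $\eta=\E[d(x,z(x))]$. For $0<\theta<1/2$,
\[
    \ell_\nu(\theta)\leq3\eta+6\ell(2\theta).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cluster} to $\mu$ with threshold $2\theta$, and
let $c(x)$ be the center of the site $x$. Put $f(x)=d(z(x),c(x))$, so
that $\E[f(x)]\leq\eta+2\ell(2\theta)$. Let $\bar f(x)$ be the mean of
$f$ over the cluster of $x$. By Markov's inequality, at least half the
mass of this cluster has $f\leq2\bar f(x)$. That mass exceeds $\theta$,
and its image under $z$ lies within distance $f(x)+2\bar f(x)$ of
$z(x)$. Thus $r_\nu(z(x),\theta)\leq f(x)+2\bar f(x)$, and taking
expectations gives $\ell_\nu(\theta)\leq3\E[f(x)]$.
\end{proof}

\begin{proposition}\label{prop:tree}
There is a $(1/60)$-balanced tree whose leaves partition the sites and
carry their $\mu$-masses, with a point $z_v\in X$ for every node $v$,
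such that
\[
    \sum_{v\neq\rt}d(z_v,z_{\mathrm{parent}(v)})
    +n\,\E_{x\sim\mu}\bigl[d(x,z_{\mathrm{leaf}(x)})\bigr]=O(\Phi).
\]
The implicit constant is absolute.
\end{proposition}

\begin{proof}
Let $J\geq1$ be the least integer with $20^J\geq n$, put
$\theta_j=20^{-j}$, and assume that $N\geq20^J$. We construct nested
partitions at levels $J,J-1,\ldots,1$. Each group $G$ at level $j$ will
have mass in $[\theta_j,3\theta_j)$ and a representative $z_G$. Let
$\eta_j$ be the expected distance from a random site to the
representative of its group at level $j$. Level $J+1$ consists of the
single sites, which represent themselves, so $\eta_{J+1}=0$.

To form level $j$, regard each group at level $j+1$ as an item located
at its representative. Every item has mass at most $\theta_j$. Apply
Lemma~\ref{lem:cluster} with threshold $\theta_j$. Divide each cluster
greedily into parts of mass in $[\theta_j,2\theta_j)$, and add the
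remainder, whose mass is below $\theta_j$, to the last part. These
parts are the groups at level $j$, and each is represented by the
center of its cluster. By Lemmas~\ref{lem:cluster} and~\ref{lem:moved},
\begin{equation}\label{eq:recurrence}
    \eta_j\leq\eta_{j+1}+2\bigl(3\eta_{j+1}+6\ell(2\theta_j)\bigr)
    =7\eta_{j+1}+12\,\ell(2\theta_j).
\end{equation}

For $1\leq j\leq J$, the interval $(20^{j-1}/2,20^{j-1}]$ contains at
least $20^{j-1}/2$ integers $k$. Each satisfies $k\leq n$ and
$2\theta_j\leq1/(2k)$. These intervals are disjoint and $\ell$ is
nondecreasing, so $\sum_{j=1}^J20^j\ell(2\theta_j)\leq40\Phi$. Put
$S=\sum_{j=1}^J20^j\eta_j$. Multiplying \eqref{eq:recurrence} by $20^j$
and summing gives
\[
    S\leq\frac7{20}\,S+480\,\Phi,\qquad\text{and hence}\qquad
    S\leq740\,\Phi.
\]
Level $0$ is the set of all sites. Represent it by a site of least mean
distance to the others. By \eqref{eq:diam}, we have
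$\eta_0\leq a_1\leq2\Phi$.

Levels $0,\ldots,J$ form a rooted tree. Let $G$ be a group at level
$j\geq1$ with parent $G'$. The distance $d(z_G,z_{G'})$ is at most the
mean of $d(x,z_G)+d(x,z_{G'})$ over $x\in G$. Since
$\mu(G)\geq20^{-j}$, these distances sum to at most
$20^j(\eta_j+\eta_{j-1})$ over level $j$. The total edge length is thus
at most $21(S+\eta_0)$. Also, $n\eta_J\leq S$.

A group at level $j<J$ has mass in $[\theta_j,3\theta_j)$, and its
children have mass in $[\theta_j/20,3\theta_j/20)$. In particular, it
has at least two children. Replace the edges to its children by any
binary tree, and give the new nodes the representative of the group.
The total length is unchanged, and every child in the resulting tree
has at least $1/60$ of the mass of its parent.
\end{proof}

\subsection{A lower bound for every distribution}\label{sec:lower}

The next bound extends the theorem of Hu~\cite{Hu} from the uniform
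distribution on $[0,1]$ to every distribution.

\begin{proposition}\label{prop:lower}
Every randomized online algorithm satisfies $\E[\ALG]\geq\Phi/10$.
\end{proposition}

\begin{proof}
Fix $\rho>0$. Call a pair of adjacent cells \emph{long} if its two
points in the final array are at distance greater than $\rho$. Let
$M(\rho)$ be the expected number of long pairs, so that
$\E[\ALG]=\int_0^\infty M(\rho)\,d\rho$. At step $t$, write $k=n-t+1$
for the number of points not yet placed. Call $x_t$ \emph{light} if
$\mu(B(x_t,2\rho))\leq1/(2k)$, and let $\Lambda(\rho)$ be the expected
number of light arrivals. Since $x_t$ is light exactly when
$2\rho<r(x_t,1/(2k))$, we have
$\int_0^\infty\Lambda(\rho)\,d\rho=\Phi/2$. It suffices to prove that
$\Lambda(\rho)\leq5M(\rho)$.

A pair of adjacent cells is \emph{pending} at step $t$ if exactly one
of them is filled when $x_t$ arrives. The point in that cell is the
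\emph{endpoint} of the pair. Call $x_t$ \emph{covered} if it is within
distance $\rho$ of the endpoint of some pending pair.

\emph{Uncovered arrivals.}
Suppose that $x_t$ is light and not covered. Given the history up to
and including $x_t$, with probability at least $1/2$ no later point
falls in $B(x_t,\rho)$. In that case each neighbor of $x_t$ in the
final array is at distance greater than $\rho$, whether it arrived
earlier or later. So $x_t$ belongs to a long pair. A pair contains two
points, and hence the expected number of light uncovered arrivals is at
most $4M(\rho)$.

\emph{Covered arrivals.}
Call a pending pair with endpoint $e$ \emph{exposed} at step $t$ if
$k\,\mu(B(e,\rho))\leq1/2$. This is determined before $x_t$ is drawn.
If a light point $x_t$ is covered by the endpoint $e$, then
$B(e,\rho)\subseteq B(x_t,2\rho)$, so the corresponding pair is
exposed. Given the past, the probability that $x_t$ is light and
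covered is therefore at most the sum of $\mu(B(e,\rho))$ over the
exposed pairs.

Consider the first step at which a given pair is exposed, and let $k$
points remain at that step. The pair contributes $\mu(B(e,\rho))$ in at
most $k$ steps, for a total of at most $1/2$. On the other hand, with
conditional probability at least $1/2$, none of these $k$ points falls
in $B(e,\rho)$, and then the pair is long. The expected number of pairs
that are ever exposed is thus at most $2M(\rho)$. It follows that the
expected number of light covered arrivals is at most $M(\rho)$.
\end{proof}

\subsection{The optimal cost}\label{sec:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ first be uniform on a list of sites.
Proposition~\ref{prop:lower} and Lemma~\ref{lem:radii} give
$V_n(\mu)\geq A_n(\mu)/80$.

For the upper bound, run the algorithm of Theorem~\ref{thm:runs} on the
tree of Proposition~\ref{prop:tree}, placing each point according to
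its leaf. Join the points in two adjacent cells by going to the
representative of the first leaf, following the tree path to the second
leaf, and going on to the second point. This route uses the edge above
$v$ only if exactly one of the two points lies in $v$. That happens for
at most $2\runs(v)$ pairs of cells. Therefore
\[
    \ALG\leq2\sum_{t=1}^nd(x_t,z_{\mathrm{leaf}(x_t)})
    +2\sum_{v\neq\rt}\runs(v)\,d(z_v,z_{\mathrm{parent}(v)}).
\]
The tree does not depend on the arrivals. Taking expectations gives
$\E[\ALG]=O(\Phi)=O(A_n(\mu))$ with an absolute constant.

Now let $\mu$ be arbitrary and let $\epsilon>0$. Since $X$ is separable
and $\mu$ has a finite first moment, there is a distribution $\mu'$,
uniform on a finite list, and a coupling $(x,x')$ of $\mu$ and $\mu'$
with $\E[d(x,x')]\leq\epsilon$. An algorithm for either distribution
can be used for the other by drawing the partner of each arrival from
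the conditional law of the coupling. Every point has at most two
neighbors, so $|V_n(\mu)-V_n(\mu')|\leq2n\epsilon$. The same coupling
changes $a_k$ by at most $(k+1)\epsilon$, so
$|A_n(\mu)-A_n(\mu')|\leq n^2\epsilon$. Both bounds for $\mu$ follow as
$\epsilon\to0$.
\end{proof}

\section*{AI methodologies}
This paper, including its proofs, was written by an AI system (Claude).
The proofs have not been refereed or formally verified.

\appendix
\numberwithin{equation}{section}
\section{The competitive ratio}\label{sec:ratios}

By Theorem~\ref{thm:main}, it remains to compare $A_n(\mu)$ with
$\E[\OPT]$. The comparisons below are standard for the greedy Steiner
tree; see~\cite{IW,AA}. Put $Y_t=\min_{i<t}d(x_t,x_i)$ for $t\geq2$, so
that $A_n(\mu)=\E[\sum_tY_t]$.

\begin{proof}[Proof of Corollary~\ref{cor:ratios}]
\emph{General metrics.}
Consider a shortest Hamiltonian path on $x_1,\ldots,x_{k+1}$, where
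$k<n$. Its length is at most $\OPT$. The distance from each point to
its nearest neighbor is at most the length of an incident path edge,
and each edge is charged at most twice. By symmetry,
\begin{equation}\label{eq:nn}
    (k+1)a_k\leq2\,\E[\OPT]\qquad(1\leq k<n).
\end{equation}
Summing gives $A_n(\mu)\leq2\ln n\cdot\E[\OPT]$, which proves~(i).

\emph{Ultrametrics.}
For each $\rho>0$, the relation $d\leq\rho$ is an equivalence relation.
The number of $t$ with $Y_t>\rho$ is one less than the number of
classes met by the points. Every Hamiltonian path has at least that
many edges longer than $\rho$. Integrating over $\rho$ gives
$\sum_tY_t\leq\OPT$, which proves~(ii).

\emph{Snowflaked metrics.}
Let $b_1,\ldots,b_{n-1}$ be the $d_0$-lengths of the edges of an
optimal path for $d=d_0^\gamma$. The point $x_1$ and the points with
$Y_t>\rho^\gamma$ have pairwise $d_0$-distances greater than $\rho$.
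Between two of them that are consecutive on the path, the quantities
$\min\{1,b_i/\rho\}$ sum to at least one. Hence
\[
    \sum_tY_t\leq\sum_i\int_0^\infty
    \min\{1,b_i/\rho\}\,\gamma\rho^{\gamma-1}\,d\rho
    =\sum_i\frac{b_i^\gamma}{1-\gamma}=\frac{\OPT}{1-\gamma},
\]
which proves~(iii).

\emph{Regular distributions.}
Suppose that $a_k=\Theta(k^{-1/s})$, with constants that may depend on
$\mu$. If $s>1$, then $A_n(\mu)=O(na_{n-1})$. If $s<1$, then
$A_n(\mu)=O(a_1)$. In both cases, \eqref{eq:nn} gives
$A_n(\mu)=O(\E[\OPT])$. If $s=1$, then $A_n(\mu)=\Theta(\log n)$.

Ahlfors $s$-regularity means that the support has finite positive
diameter and $\mu(B(x,\rho))=\Theta(\rho^s)$, uniformly over $x$ in the
support and $\rho$ up to the diameter. The hypothesis then follows from
$a_k=\E_{x\sim\mu}\int_0^\infty(1-\mu(B(x,\rho)))^k\,d\rho$.

Finally, let $\mu$ be compactly supported in $\mathbb R^s$ and not
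singular. Any $k+1$ points in a fixed bounded subset of $\mathbb R^s$
have a Hamiltonian path of length $O(k^{1-1/s})$~\cite{Few}. The
argument for \eqref{eq:nn} therefore gives $a_k=O(k^{-1/s})$. By the
Lebesgue differentiation theorem, $\sup_{\rho>0}\mu(B(x,\rho))/\rho^s$
is finite for Lebesgue almost every $x$. Since $\mu$ is not singular,
this supremum is at most some constant $M$ on a set of positive
$\mu$-measure. For $x$ in that set, $k$ samples all miss
$B(x,(2Mk)^{-1/s})$ with probability at least $1/2$. Hence
$a_k=\Omega(k^{-1/s})$.
\end{proof}

\end{document}
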